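# PERIODIC ORBITS AND THE EXACT SHELL ENERGY OF THE PROLATE SPHEROIDAL CAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a trace formula for the exact ground-state energy of $N$ fermions in a prolate spheroidal cavity, with no smoothing of the spectrum. After subtraction of the Weyl terms, the energy equals the Fermi energy $E_F$ times an explicit periodic-orbit sum. The error is $O(E_FN^{-\delta})$, uniformly in the deformation through all bifurcations. It follows that the root-mean-square shell energy has exact order $E_F$. We also show that the Weyl remainder is $O(k^{3/2-\delta})$, a power smaller than in the sphere. Each bifurcation switches on an oscillation whose amplitude we find in elementary form.

***Introduction —*** Periodic orbit theory [1,2] explains deformed shell structure by families of short classical orbits [3]. For the spheroidal cavity, Magner, Fedotkin, Arita, Matsuyanagi and Brack [4] obtained trace formulae for the level density and the shell energy which stay finite where three-dimensional orbits branch off the equatorial ones. They proposed these bifurcations as a mechanism of superdeformation. Their method was refined in Ref. [5]. A uniform approximation for the ellipse is due to Sieber [6].

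These works approximate one orbit at a time and test the sum numerically. Rigorous trace theorems [7] concern orbits of bounded length, and hence a coarse-grained spectrum. The ground-state energy involves orbits of every length, and we shall see that its orbit sum is not absolutely convergent. The two-term asymptotics known for general domains [8] ends two powers of the wave number above the shell term. Oscillating terms have been established for integrable polygons [9]. For the counting function, the general two-term law has remainder $o(k^2)$ [10], and lattice-point methods improve such laws for round domains [11]. We know of no earlier error bound for the shell-energy formula of a spheroid, and no earlier power saving for its Weyl remainder.

Here we prove both. The argument follows the lattice-point strategy of Refs. [11,12]. The new work is to control together the bifurcations, the grazing orbits, the focus-focus singularity of the long diameter [13], and the corrections to torus quantization.

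***Theory —*** The cavity $\Omega$ has semiaxes $a,a,b$, with $\eta=b/a>1$, $R^3=a^2b$, $c^2=b^2-a^2$ and $X=b^2/c^2$. Its Dirichlet levels are $k_i^2$, and $\mathcal N(k)$ counts those with $k_i\le k$. The Weyl polynomial $\widetilde{\mathcal N}=\sum_{l=0}^3C_lk^l$ is fixed by the heat expansion [14]

$$\sum_ie^{-\tau k_i^2}=\sum_{l=0}^3C_l\,\Gamma(1+l/2)\,\tau^{-l/2}+O(\sqrt\tau).\tag{1}$$

In particular $C_3=|\Omega|/6\pi^2$ and $C_2=-|\partial\Omega|/16\pi$. For large even $N$, define $E_F=k_F^2$ by $2\widetilde{\mathcal N}(k_F)=N$. The exact shell energy is

$$\delta U=2\sum_{i\le N/2}k_i^2-2\int_0^{k_F}k^2\,d\widetilde{\mathcal N}.$$

We label the classical tori by $p=(\sigma,\mu)$, where $\sigma$ and $\mu^2$ are the $\sigma_1$ and $\sigma_2$ of Ref. [4]. Put

$$P(x)=(x-\sigma)(x-1)-\mu^2=(x-s_1)(x-s_2),\qquad 0\le s_1\le1\le s_2\le X.$$

The actions are $I=kc\,j(p)$, with

$$j_v=\frac1{2\pi}\int_{s_2}^X\frac{\sqrt P\,dx}{(x-1)\sqrt x},\qquad j_\varphi=\mu,\qquad j_u=\frac1\pi\int_0^{s_1}\frac{\sqrt P\,dx}{(1-x)\sqrt x}.$$

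The region of tori has an *equatorial edge* $s_1=0$ and a *grazing edge* $s_2=X$. The long diameter lies at the interior point $p_0=(1,0)$, and we write $r=|p-p_0|$.

An orbit family $\beta$ consists of an integer vector $M=(M_v,M_\varphi,M_u)$ with $M_v>0$ and a stationary point of $\Phi=2\pi M\cdot j$ with $p\ne p_0$ and $s_2<X$. Its length is $L_\beta=c\Phi$. Repetitions and the two signs of $\mu$ are counted separately. At $\mu=0$ the actions are continued from $\mu>0$. As in Ref. [4], we include "ghost" families with $-s_0\le s_1<0$, for any sufficiently small fixed $s_0>0$. Define

$$L_{1,2}=2M_vb\Big(\frac{X-s_2}{X-s_1}\Big)^{\pm1/2},\qquad \mathbf K=\int_0^{\pi/2}\frac{dt}{\sqrt{1-(s_1/s_2)\sin^2t}},$$

$$A_\beta=\frac{16c^2(s_2-s_1)\mathbf K}{\pi M_vL_\beta}\sqrt{\frac{s_1}{(L_1-L_\beta)(L_2-L_\beta)}},\qquad \phi_\beta=\pi M_u+\frac{3\pi}2M_v,\tag{2}$$

$$\mathcal F(x)=\frac{e^{i\pi/4}}{\sqrt\pi}\int_{-\infty}^xe^{-it^2}dt,\qquad x_\beta=\operatorname{sgn}(s_1)\sqrt{\frac{k_Fs_1(L_1-L_\beta)}{8(1-s_1)}}.$$

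Limits are understood at $s_1=0$ and $s_1=1$.

**Theorem.** *Let $\eta$ range over a compact subset of $(1,\infty)$, and let $0<\epsilon\le1/6$. There is $\delta>0$ such that, uniformly in $\eta$,*

$$\delta U=E_F\,\mathrm{Re}\sum_{L_\beta\le RN^\epsilon}A_\beta\,\mathcal F(x_\beta)\,e^{i(k_FL_\beta-\phi_\beta)}+O(E_FN^{-\delta}),\tag{3}$$

$$\mathcal N(k)=C_3k^3+C_2k^2+O\big((kR)^{3/2-\delta}\big).\tag{4}$$

In the proof we set $c=1$ and write $k$ for $k_F$. A factor $k^{0+}$ is $O(k^\gamma)$ for every $\gamma>0$, and "negligible" means smaller than every power of $1/k$. The threshold $d$ is a small negative power of $k$, chosen anew in each step. The exponent $\delta$ may decrease from one estimate to the next.

*1. Classical geometry.* In this step $M$ may be real. Put $d\omega=dx/\sqrt{xP}$ and

$$\Lambda[g]=M_v\int_{s_2}^Xg\,d\omega-2M_u\int_0^{s_1}g\,d\omega,\qquad\Lambda_i=\Lambda\Big[\frac1{x-s_i}\Big],$$

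with finite parts at $s_i$. We have $\Phi_\sigma=-\Lambda[1]/2$ and $\Phi_\mu=2\pi M_\varphi-\mu\Lambda[1/(x-1)]$. At a stationary point, therefore, $\Lambda[1]=0$ and $L=\Lambda[x]>0$.

Both $\sqrt P$ and $\mu$ satisfy the Euler–Poisson–Darboux equation in $(s_1,s_2)$, so

$$2(s_2-s_1)\Phi_{s_1s_2}=\Phi_{s_1}-\Phi_{s_2}.$$

The Hessian at a stationary point is thus diagonal in these variables, a mechanism familiar from Whitham theory [15]. Differentiating $\Phi_\sigma$ and using $\partial_\sigma s_i=|1-s_i|/(s_2-s_1)$ gives

$$\Phi_{s_is_i}=-\frac{(s_2-s_1)\Lambda_i}{4|1-s_i|}.\tag{5}$$

Now integrate the identity

$$2\,d\frac{\sqrt{xP}}{x-s_1}=\Big[x-s_1+\frac{s_1(s_2-s_1)}{x-s_1}\Big]d\omega$$

and its counterpart with $s_1\leftrightarrow s_2$. The result is

$$L_1-L=s_1(s_2-s_1)\Lambda_1,\qquad L_2-L=-s_2(s_2-s_1)\Lambda_2.\tag{6}$$

The substitution $x\to s_1s_2/x$ shows that $\int_0^{s_1}d\omega=\int_{s_2}^\infty d\omega$. This identity and its $s_1$-derivative give, for $g=1$ and $g=1/(x-s_1)$,

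$$\Lambda[g]=(M_v-2M_u)\int_{s_2}^Xg\,d\omega-2M_u\int_X^\infty g\,d\omega.$$

The first choice shows that $M_v>2M_u>0$. The second function decreases, so $\Lambda_1=\Lambda[g-g(X)]\gtrsim M_u$. Hence $L\le L_1<L_2$ and $\Lambda_2<0$, and also $|x_\beta|\gtrsim\sqrt k\,|s_1|$.

Since $\partial(\sigma,\mu)/\partial(s_1,s_2)=(s_2-s_1)/2\mu$, Eqs. (5) and (6) yield

$$\det\partial_p^2\Phi=-\frac{(L_1-L)(L_2-L)}{4s_1s_2(s_2-s_1)^2}<0.\tag{7}$$

The inequality persists at $\mu=0$, at $s_1=0$, and for the ghosts. Along the equatorial edge, $d^2\Phi/d\mu^2=(L_2-L)/s_2>0$.

The volume element is $d^3I=k^2D\,dk\,dp$, where $D=L\,\partial_\sigma j_u/2\pi M_v$ and $\partial_\sigma j_u=\mathbf K/\pi\sqrt{s_2}$. The stationary-phase amplitude is therefore

$$B_\beta:=2\pi D\,|\det\partial_p^2\Phi|^{-1/2}=A_\beta L_\beta^2/8.$$

We also need the form of the actions in three places.

(a) *The line $\mu=0$.* The function $j_u$ is analytic there for $\sigma<1$. The residue at $x=1$ shows that $j_u+|\mu|$ is analytic for $\sigma>1$. The combination $J=j_u+2j_v+|\mu|$ satisfies $\partial_\sigma J=\frac1{2\pi}\int_X^\infty d\omega>0$, so it is analytic on both segments and at $p_0$. Continuation across $\mu=0$ is thus an integer change of basis which preserves the quantization lattice.

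(b) *The point $p_0$.* Let $\xi=\sigma-1+2i\mu$, so that $|\xi|=s_2-s_1$. The logarithmic expansion of $\mathbf K$ gives $\partial_\sigma j_u=-\frac1{2\pi}\ln|\xi|+\text{const}+O(r\ln r)$, and may be differentiated. Integrate it in $\sigma$ from a fixed distance, choosing the side that avoids $p_0$. On each small sector the continued action is

$$j_v=\frac1{4\pi}\mathrm{Re}(\xi\ln\xi)+h_0,\qquad\partial h_0=O(1),\quad\partial^nh_0=O(r^{2-n}\ln^2r)\quad(n\ge2).\tag{8}$$

(c) *The grazing edge.* Here $j_v=\frac2{3\pi}\rho^{3/2}$, where $\rho\asymp X-s_2$ is analytic. Take $(y_1,y_3)=(j_u,|\mu|)$ near the two corners and $(\mu,j_u+|\mu|)$ elsewhere. These are analytic coordinates, so $y_3=\Gamma(y_1,\rho)$ with $\Gamma_\rho\ne0$.

Also $\Gamma_{y_1y_1}\ne0$. Indeed, let $\rho\to0$ with $M_u=1$. Then $M_v=O(\rho^{-1/2})$, so $M_vj_v$ drops out of the $s_1$-derivatives. By (5), $(1-s_1)\Phi_{s_1s_1}$ has a nonzero limit. Since $1-s_1=\mu^2/(X-1)$ on the edge, the second derivative along it is nonzero.

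*2. Quantization.* Define model levels $\kappa_n$, with tori $p_n$, by

$$\kappa\,j(p)=(n_v-\tfrac14,\ n_\varphi,\ n_u+\tfrac12),\qquad n_v\ge1,\quad n_\varphi\in\mathbb Z,\quad n_u\ge0.$$

In a thin fixed strip along the grazing edge, replace $\kappa j_v$ by $\Theta(\kappa^{2/3}\rho)$, where

$$\Theta(x)=\frac1\pi\arg[\mathrm{Bi}(-x)+i\mathrm{Ai}(-x)]-\frac14=\frac2{3\pi}x^{3/2}+O(x^{-3/2}).$$

Join the two prescriptions by a smooth cutoff in $\rho$. For $x$ bounded below by a positive constant, $\Theta'\asymp x^{1/2}$ and $\Theta''\asymp x^{-1/2}$, because the Airy modulus is monotone.

Since $\partial\kappa/\partial I_v=2\pi M_v/L\ge\pi/b$, each pair $(n_u,n_\varphi)$ gives $O(1)$ levels in a unit interval of $\kappa$. Counting these pairs gives $O(k^2)$ levels per unit interval. Of these, $O(k^2d)$ lie within $d$ of an edge, and $O(k^2r^2\ln k)$ lie within $r\ge k^{-2/3}$ of $p_0$.

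By Sturm's theorem there is one exact level $k_n$ for each label. We claim that

$$k_n-\kappa_n=\begin{cases}O(\ln\kappa)&\text{always},\\ O(1/\kappa r)&\text{if }r\gtrsim\kappa^{-2/3},\\ h(p_n)/\kappa+O(\kappa^{-2}d^{-C})&\text{at distance}\ge d\text{ from the edges and from }\mu=0.\end{cases}\tag{9}$$

Here $h$ and its derivatives are bounded by powers of $1/d$.

Let $z$ be either spheroidal coordinate, $\sin u$ or $\cosh v$, and put $dt=dz/(z^2-1)$. Both separated equations become

$$y_{tt}+k^2P(z^2)y=0,$$

where $k^2\sigma$ is the separation constant and $k\mu=n_\varphi$. The regular solution is bounded at $t=-\infty$, so it is positive and increasing while $P<0$. With $|z^2-1|=rw$ and $\lambda=kr$,

$$k^2P=\lambda^2(V-\nu^2),\qquad V=\alpha w+w^2,\qquad\alpha^2+\nu^2=1,\qquad dt=\frac{dw}{2zw}.$$

For bounded $w$ this is a compact family of equations. Away from $(\alpha,\nu)=(1,0)$, the Liouville transformation at the simple turning point [16] gives $Y''+[\lambda^2\zeta+O(1)]Y=0$.

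Near $(1,0)$ we use the Bessel transformation of Boyd and Dunster [16], whose uniformity can be checked directly. Write $dt=g(V)\,dV/2V$ with $g(0)=1$. Define $W=e^{2\tau}$ by equating $\int\sqrt{W-\nu^2}\,d\tau$ and $\int\sqrt{V-\nu^2}\,dt$, both taken from the turning point. With $W=V+V(V-\nu^2)e$, this condition reads

$$\int_0^e\frac{\sqrt{1+Ve'}\,de'}{1+(V-\nu^2)e'}=(V-\nu^2)^{-3/2}\int_{\nu^2}^V\sqrt{V'-\nu^2}\;\frac{g(V')-1}{V'}\,dV'.$$

The right side is analytic, so $e$ is analytic near $V=\nu=0$ by the implicit function theorem. Then $t-\tau$ is analytic in $W$, and the Schwarzian term is $O(W)$. The transformed equation is $Y_{\tau\tau}+[(\lambda^2+O(1))e^{2\tau}-n_\varphi^2]Y=0$.

Apply Sturm comparison, shifting $\zeta$ by $O(\lambda^{-2})$ in the first case and $\lambda^2$ by $O(1)$ in the second. The admixture of Bi is exponentially small, because $y$ increases in the forbidden zone. The Airy and Debye expansions then give the Prüfer phase beyond the turning-point region as

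$$k\int\sqrt P\,dt+\frac\pi4+O(1/kr).$$

This extends to large $w$, where the Liouville–Green error is $O(\lambda^{-1}\int dw/w^2)$. Parity at $z=0$ and vanishing at the wall give the quantization conditions with error $O(1/kr)$.

Three regimes remain.

- For small $s_1$ the angular turning points merge. Olver's transformation [16] gives $Y''+[k^2(2j_u-\zeta^2)+O(1)]Y=0$, and comparison gives $kj_u=n_u+\frac12+O(1/k)$.
- In the grazing strip, Airy comparison puts $k^{2/3}\rho$ within $O(k^{-4/3})$ of the $n_v$-th zero of $\mathrm{Ai}(-x)$.
- For bounded $kr$, node numbers are monotone in $\sigma$. Comparison with $\sigma=1\pm C/k$ gives error $O(\ln k)$.

Outside the grazing strip, $(\kappa,\kappa p)$ is a Lipschitz function of the actions. This includes $p_0$, since by (8) the Jacobian is of order $|\ln r|$ and its cofactors are no larger. Inside the strip, (c) converts the Airy error into an error $O(1/k)$ in $\kappa$. This proves the first two lines of (9).

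The third line is the next order of the simple-turning-point expansion [16]. Its coefficients and error bounds are integrals of derivatives of $P$ and of the Liouville map. By Cauchy's estimates they grow at most as powers of the inverse distances between turning points, poles and the wall.

*3. Poisson summation.* Let $\psi$ be real, with $\hat\psi(t)=\int\psi(x)e^{-itx}dx$ smooth and supported in a fixed compact set not containing $0$. Put $Z_\beta=B_\beta\mathcal F(x_\beta)e^{i(kL_\beta-\phi_\beta)}$. For $1\le T\le k^{2/3}$ we show that

$$S_T:=T\sum_n\psi\big(T(k-\kappa_n)\big)=2k\,\mathrm{Re}\sum_\beta\hat\psi(L_\beta/T)Z_\beta+O(k^{1-\delta}T^2).\tag{10}$$

Restrict smoothly to $\kappa\asymp k$. Take a partition of unity $\{\theta(p)\}$ into small patches, dyadic in $r$ near $p_0$ and dyadic in $\rho$ near the grazing edge. Patches with $\rho\ll k^{-2/3}$ contain no levels. Those with $r\le k^{-2/3}$ contribute $O(Tk^{2/3}\ln k)$ and are dropped. At the equatorial edge, insert a smooth step in $I_u$ that rises on $[-\frac14,\frac14]$. This selects exactly $n_u\ge0$.

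On each patch, Poisson's formula gives

$$\sum_Me^{-i\pi M_u-3\pi iM_v/2}\int T\psi\big(T(k-\kappa)\big)\mathcal I_M\,d\kappa,\qquad\mathcal I_M=\kappa^2\int\theta De^{i\kappa\Phi}dp,$$

with the step and the Airy modification understood. Use lattice coordinates $(y_1,y_2,y_3)$, with dual integers $(M_1,M_2,M_3)$, as follows:

- near $p_0$, take $(j_v,\mu,J)$;
- on grazing patches, take $y_1,y_3$ from (c) and $y_2=\Theta/\kappa$;
- elsewhere, take $(j_u,\mu,j_v)$.

Each action derivative of the summand costs $O(T)$, or $O(T\rho^{-1/2})$ in the radial direction on a grazing patch. So only $|M_i|\le Tk^{0+}$ matter, with an extra factor $\rho^{-1/2}$ for $M_2$ on grazing patches.

The term $M=0$ is negligible, because all moments of $\psi$ vanish. Away from $p_0$ the same holds whenever $M_3=0$. In the variables $(\kappa,\kappa y_1,\kappa y_2)$ the phase is then independent of $\kappa$, and each $\kappa$-derivative of the amplitude gains $1/k$.

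Near $p_0$, rescale the patch to unit size and use (8). If $|M_1|\ge|M|/\ln^2r$, the Hessian of the phase is nondegenerate and of size $kr|M_1|$. Otherwise its gradient is $\gtrsim kr|M|$, since $d\mu$ and $dJ$ are independent. As $D\lesssim|\ln r|$, both cases give

$$\mathcal I_M\lesssim kr|\ln r|^3/|M|.\tag{11}$$

On a grazing patch of scale $\rho$, put $y_2=\rho^{3/2}\tilde y$. Then $y_3=\Gamma(y_1,0)+\rho\,G(y_1,\tilde y)$, where $G$ has bounded derivatives and $|G_{\tilde y\tilde y}|\gtrsim1$. Stationary phase in $\tilde y$ gains $(k\rho|M_3|)^{-1/2}$. The remaining phase has second derivative $\asymp k|M_3|$, and the amplitude, including the step, has bounded variation. Van der Corput's lemma gains $(k|M_3|)^{-1/2}$. The patch has measure $O(\rho^{3/2})$, so

$$\mathcal I_M\lesssim k\rho/|M_3|.\tag{12}$$

By (11) and (12), all patches with $r\le d$ or $\rho\le d$ together contribute $O(k^{1+}d^{1/2}T^2)$.

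The same scalings bound $B_\beta L_\beta$ by $r|\ln r|^3$, $\rho$ and $1$ on the three kinds of patch. Since $\partial L/\partial M_3=2\pi y_3\gtrsim1$, each pair $(M_1,M_2)$ gives $O(1)$ families per patch and per unit length. If $|s_1|\le d$ and $L\le T$, each pair $(M_2,M_3)$ allows $O(1+dT)$ values of $M_1$. Summing over patches,

$$\sum_{|L_\beta-T|\le1}B_\beta\lesssim T,\qquad\sum_{L_\beta\le T,\ \min(r,\rho,|s_1|)\le d}B_\beta\lesssim d^{1/2}T^2+T.\tag{13}$$

The last term $T$ arises only from $|s_1|\le d$. Thus the small patches can also be removed from the right side of (10).

On the remaining patches, the Airy modification is a smooth factor $1+O(k^{-1/3+}d^{-C})$. Away from the equatorial edge, stationary phase gives $\kappa\theta B_\beta e^{i\kappa L_\beta}$. There is no extra phase, because the signature is zero by (7).

At that edge, integrate over $y_2$ first. Making the step sharp then costs $O(k^{1/2}|M_3|^{-1/2}d^{-C})$. The reduced phase $\kappa\Psi(y_1)$ has a nondegenerate maximum at $y_*$. The endpoint form of stationary phase [17] multiplies the interior result by

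$$\mathcal F(x)+O(k^{-1/2}d^{-C}),\qquad x=\operatorname{sgn}(y_*)\sqrt{\kappa[\Psi(y_*)-\Psi(0)]}.$$

The Hessian is diagonal, so (5) and (6) give $x=x_\beta[1+O(s_1d^{-C})]$ at $\kappa=k$. Use $|\mathcal F'|\le1$ for $|s_1|\le k^{-1/3}$, and $\mathcal F(x)=1_{x>0}+O(1/|x|)$ otherwise. In all cases

$$\mathcal I_M=\kappa\,\theta B_\beta\mathcal F(x_\beta)e^{i\kappa L_\beta}+O\big(k^{5/6+}d^{-C}/|M_3|\big).$$

Near $p_0$, read $|M|$ for $|M_3|$. The main term is absent if there is no stationary point. Summing over $M$ and integrating over $\kappa$ proves (10).

*4. Cancellation among long orbits.* For fixed $\epsilon>0$ and $k^\epsilon\le T\le T'\le2T\lesssim k^{2/3}$,

$$\sum_{T<L_\beta\le T'}Z_\beta=O(T^2k^{-\delta}).\tag{14}$$

By (13) we may assume $r,\rho,|s_1|\ge d$, and then replace $\mathcal F$ by $0$ or $1$. On these patches $L(M)$ is smooth and homogeneous of degree one. Its gradient $2\pi j$ is the inverse of the Gauss map. Hence $|\partial^2L|\gtrsim d^C/T$, and $|\partial^qL|\lesssim d^{-C}T^{1-q}$ with $C$ depending on $q$.

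Euler's identity expresses $\partial^2L$ as a contraction of $\partial^qL$ with $M$. So $|\partial^qL|\gtrsim d^CT^{1-q}$ for every $q\ge2$.

Choose $q\ge3$ with $T^{-3/2}\lesssim kT^{1-q}\lesssim T^{-1/2}$. This $q$ is bounded in terms of $\epsilon$. A form of degree $q$ is controlled by its values on finitely many integer vectors. We can therefore split $M$-space into $O(d^{-C})$ convex cones, in each of which the lower bound holds along one fixed lattice direction.

Van der Corput's test [18] states that if $|g^{(q)}|\asymp\lambda$ on an interval of length $H\ge1$, then

$$\sum_me^{2\pi ig(m)}\lesssim H\lambda^{1/(2Q-2)}+H^{1-2/Q}\lambda^{-1/(2Q-2)},\qquad Q=2^{q-1}.$$

On each lattice line this gives $O(T^{1-\gamma}d^{-C})$ with $\gamma=\gamma(q)>0$. There are $O(T^2d^{-C})$ lines, and the weights $B_\beta\lesssim1/T$ are removed by partial summation. Choosing $d$ proves (14).

*5. Removal of the smoothing.* Let $\chi$ be an even smooth cutoff of small support, equal to $1$ near $0$, and let $\check\chi$ be its inverse Fourier transform. For $l=0,1,2$, the function $f_l=x_+^l-\check\chi*x_+^l$ decreases rapidly, and $\hat f_l=l!\,(1-\chi)/(it)^{l+1}$. With $\psi_l(x)=f_l(x)-2^{-l}f_l(2x)$ and dyadic $T$,

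$$f_l(x)=\sum_{1\le T<T_*}T^{-l}\psi_l(Tx)+T_*^{-l}f_l(T_*x).\tag{15}$$

Each $\psi_l$ is admissible in (10). By (10), (13) and (14), $S_T\lesssim kT^2$ throughout, and $S_T\lesssim k^{1-\delta}T^2$ for $T\ge k^{1/4}$.

Choose $T_*\asymp k^{1/2+\delta/2}$, so that the dyadic sums $|S_T|$ up to $T_*$ total $O(k^2)$. Majorize an interval by a band-limited function and decompose its Fourier transform dyadically. The part near $t=0$ is controlled by the unit-interval count. This gives

$$\#\{n:|\kappa_n-k|\le1/T\}\lesssim k^2/T\qquad(1\le T\le T_*).\tag{16}$$

Let $G_l=\sum_nf_l(k-\kappa_n)$. The last term of (15) contributes $O(k^2T_*^{-l-1})$ by (16). Using (10) and (14) for the others, and $N\asymp k^3$,

$$G_0=O(k^{3/2-\delta}),\qquad G_1=-2k\,\mathrm{Re}\sum_{L_\beta\le RN^\epsilon}\frac{Z_\beta}{L_\beta^2}+O(k^{1-\delta}),\qquad G_2=O(k^{1+}).\tag{17}$$

The exact sums $F_l=\sum_nf_l(k-k_n)$ obey the same estimates. For $l=0$, the levels with $r\le k^{-2/5}$ contribute $O(k^{6/5+})$. By (9) all others move by $O(k^{-3/5})$, so (16) applies.

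For $l=1,2$ the function $f_l$ is Lipschitz. By (9) and the counts of step 2, levels within $d$ of an edge or of $\mu=0$ change the sum by $O(k^{1+}d+k^{2/3+})$. Taking $d\asymp1$ settles $l=2$.

For $l=1$, isolate the remaining levels by a smooth cutoff and apply (15) with $T_*\asymp d^{-2}$. By (9) and (16), the last term changes by $O((kd)^{-1}k^2d^2)=O(kd)$. In each other term, Taylor's formula and the third line of (9) give an error $O(d^{-C})$ and a sum of the type $S_T$ with the additional smooth amplitude $h(p)/\kappa$. The bounds of step 3 make that sum $O(k^{0+}d^{-C})$. Hence $F_1-G_1=O(k^{1-\delta})$.

*6. The energy at fixed particle number.* Ivrii's theorem [10] states that, if the support of $\chi$ is small enough, $\sum_i\check\chi(k-k_i)$ has a complete expansion in $k^2,k,1,k^{-1},\dots$, uniformly over compact families of smooth domains. Integrate this expansion and compare with (1). The comparison excludes a term $\ln k$ and gives $\check\chi*\mathcal N=\widetilde{\mathcal N}+O(1/k)$. Thus $\mathcal N=\widetilde{\mathcal N}+F_0+O(1/k)$, which is (4).

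With $x=k-k_i$ we have $(k^2-k_i^2)_+=2kx_+-x_+^2$. Consequently

$$\sum_i(k^2-k_i^2)_+=\int_0^k2k'\widetilde{\mathcal N}(k')\,dk'+2kF_1-F_2+O(k\ln k).$$

At $k=k_F$, the left side differs from $\sum_{i\le N/2}(k^2-k_i^2)$ only through the indices between $N/2$ and $\mathcal N(k_F)$. By (4) there are $O(k^{3/2-\delta})$ of them, and each has $|k_i-k_F|=O(k^{-1/2-\delta})$. Their total is $O(k^{2-2\delta})$. Therefore

$$\delta U=-4k_FF_1+O(k_F^{2-\delta}).$$

Equation (17) and $A_\beta=8B_\beta/L_\beta^2$ now give (3). ∎

***Discussion of results —*** By (13), $\sum_{L_\beta\le T}A_\beta\lesssim\ln T$, and a single interior patch gives the reverse inequality. The orbit sum is thus not absolutely convergent, and its truncation rests on the cancellation (14). Since $\epsilon$ is arbitrary, (3) also gives $\delta U=o(E_F\ln N)$.

The typical size can be found exactly. Fix $\eta$, and let $\mathcal F_\beta^\infty$ be $1$, $\frac12$ or $0$ for $s_1>0$, $s_1=0$ or $s_1<0$. The average over even $N\le N_0$ satisfies

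$$\lim_{N_0\to\infty}\Big\langle\Big(\frac{\delta U}{E_F}\Big)^2\Big\rangle=\frac12\sum_L\Big|\sum_{L_\beta=L}\mathcal F^\infty_\beta A_\beta e^{-i\phi_\beta}\Big|^2\in(0,\infty).\tag{18}$$

To prove this, first replace $\mathcal F(x_\beta)$ by $\mathcal F_\beta^\infty$. Families with $|s_1|\ge k^{-1/4}$ cost $O(k^{-1/4}\ln k)$. By (13), the others cost $O(k^{-1/8}+1/T)$ in each block $L\asymp T$. The cost of each fixed block tends to zero, so the total is $o(1)$.

On a dyadic range of $N$, (14) lets us freeze the length cutoff. Successive values of $k_F$ differ by $O(k^{-2})$, so the average may be replaced by an integral. A band-limited majorant and (13) then bound the mean square of a block by

$$C\sum_{|L_\beta-L_{\beta'}|\le1}A_\beta A_{\beta'}\lesssim1/T.$$

The series therefore converges in mean square, and Parseval's identity gives (18).

For positivity it suffices to find a length carried by only one family. Fix $M_u,M_v$ and follow the curve $\Lambda[1]=0$ towards larger $s_1$, with $\mu\ge0$. Since $\Lambda_1>0>\Lambda_2$, $s_2$ increases. It cannot reach $X$, where $\Lambda[1]<0$, so the curve ends at $s_1=1$. Along it,

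$$\Phi_{s_1s_1}\,ds_1+2\pi\mu_{s_1}\,dM_\varphi=0.$$

Both coefficients are negative, so $dL=2\pi\mu\,dM_\varphi<0$. On $s_1=1$, the ratio $M_u/M_v\in(0,\frac12)$ fixes $s_2$, and $dL=2\pi(j_u\,dM_u+j_v\,dM_v)$. Among families with $s_1\ge0$, the meridian triangles $(3,1,1)$ are thus strictly the shortest. So (18) is at least $\frac12A_{(3,1,1)}^2$.

We turn to the bifurcations, which occur at $\eta=\sin(\pi M_\varphi/M_v)/\sin\vartheta$ with $\vartheta=\pi M_u/M_v$ [5]. At $s_1=0$ the substitution $x=s_2/\cos^2t$ makes all integrals elementary. It gives

$$s_2=X\cos^2\vartheta,\qquad L=2M_vb\sin\vartheta,\qquad\frac{(L_1-L)(L_2-L)}{s_1}\to2c^2M_v^2\cos^2\vartheta.$$

The amplitude at birth is therefore

$$A_\beta^{\rm bif}=\frac{2\sqrt2\,b}{c\,M_v^3}\cot\frac{\pi M_u}{M_v}.\tag{19}$$

The factor $\mathcal F$ switches this amplitude on over a range $\Delta\eta\sim N^{-1/6}$, and equals $\frac12$ at the bifurcation itself. Adding the two senses of rotation of the three-dimensional orbits, (19) gives the following values.

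| Orbit | $\eta$ at birth | Amplitude in $\delta U/E_F$ |
|---|---|---|
| (4,2,1) | $\sqrt2$ | $1/16$ |
| (5,2,1) | $2\cos(\pi/5)$ | $0.079$ |
| (6,2,1) | $\sqrt3$ | $1/18$ |
| (7,2,1) | $2\cos(\pi/7)$ | $0.041$ |
| (8,2,1) | $2\cos(\pi/8)$ | $0.032$ |
| (6,3,1) | $2$ | $\sqrt2/54$ |

At birth, (5) gives $\Phi_{\sigma\sigma}\propto2\mu^2-\sin^2\vartheta$. For $(6,2,1)$ this vanishes, which reproduces the zero curvature noticed in Ref. [4]. The full determinant, which was used in Ref. [5], never vanishes, by (7). The additional power of $kL$ proposed for such orbits in Ref. [4] therefore does not occur. Every bifurcation contributes at the same order $E_F$.

***Summary and conclusions —*** The periodic-orbit formula for the shell energy of the prolate cavity holds for the exact spectrum at fixed particle number, with closed-form amplitudes and a power-saving error through all bifurcations. The root-mean-square shell energy has exact order $E_F$ at every deformation $\eta>1$. The Weyl remainder (4) is smaller by a power than in the sphere, where it is at least of order $k^{3/2}$ on average [19]. The bifurcation mechanism of Ref. [4] is confirmed, with the strength (19).

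The theorem excludes the limits $\eta\to1$ and $\eta\to\infty$, and we have not optimized $\delta$. Nonresonant equatorial orbits and the long diameter lie within the remainder, although they may matter at nuclear particle numbers.
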